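\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\calclayout

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\HL}{\mathcal{H}(n,1)}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
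\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Flat compact Hermite-Lorentz manifolds]{A short classification of flat compact Hermite-Lorentz manifolds up to dimension 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, up to finite cover, of flat compact complete Hermite-Lorentz manifolds of complex dimension at most $4$, and we correct several entries of the known list.
\end{abstract}

\maketitle

\section{Introduction}

A group of affine transformations is \emph{crystallographic} if its action is properly discontinuous and cocompact. By Bieberbach's theorem, a Euclidean crystallographic group is virtually a lattice of translations. The Lorentzian groups were described by Auslander and Markus \cite{AM} in dimension $3$, by Fried \cite{Fried} in dimension $4$, and by Grunewald and Margulis \cite{GM} in general. Here $V$ is a complex vector space with a Hermitian form of signature $(n,1)$, $n\ge1$, and we consider crystallographic subgroups $\Gamma$ of $\HL=\mathrm U(n,1)\ltimes V$. The quotients $\Gamma\backslash V$, with $\Gamma$ torsion free, are the flat compact complete Hermite-Lorentz manifolds.

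Barucchieri \cite{B} classified these groups up to finite index for $n\le3$. Her proof uses the tables of nilpotent Lie algebras of de Graaf \cite{dG} and Gong \cite{Gong}, the Skjelbred--Sund method, Pl\"ucker coordinates on a Grassmannian, and normal forms for cubic fields. It treats the real Lie algebras first and their rational forms afterwards. We give a proof that needs none of these tools and works over $\R$ and $\Q$ at once. As in \cite{B}, we start from the following case of Auslander's conjecture.

\begin{theo}[Grunewald--Margulis \cite{GM}]\label{GM}
Every crystallographic subgroup of $\HL$ is virtually polycyclic.
\end{theo}

Apart from this, we use only textbook facts on algebraic groups, cohomological dimension and lattices in nilpotent groups.

\begin{defi}
A matrix $A\in\mathrm{GL}(2n+1,\Z)$ is \emph{loxodromic} if it is diagonalisable over $\C$ and the eigenvalues of $A\oplus1$, with multiplicity, are
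\[\lambda,\ \bar\lambda,\ \lambda^{-1},\ \bar\lambda^{-1},\ \mu_1,\ \bar\mu_1,\ \dots,\ \mu_{n-1},\ \bar\mu_{n-1},\qquad |\lambda|>1,\quad |\mu_j|=1.\]
This forces $n\ge2$. We put $\Gamma_A=\Z^{2n+1}\rtimes_A\Z$.
\end{defi}

\begin{theo}\label{cryst}
A crystallographic subgroup of $\HL$ has a finite index subgroup which is either a lattice in a unipotent simply transitive subgroup of $\HL$, or isomorphic to $\Gamma_A$ with $A$ loxodromic. Every such $\Gamma_A$ occurs and is not virtually nilpotent. The groups $\Gamma_A$ and $\Gamma_B$ are abstractly commensurable if and only if $A^r$ and $B^s$ have the same characteristic polynomial for some non zero integers $r,s$.
\end{theo}

Throughout, $\K$ is $\R$ or $\Q$.

\begin{defi}
A Lie algebra $\g$ over $\K$ is \emph{Hermite-Lorentz} if $\g\otimes_\K\R$ is the Lie algebra of a unipotent simply transitive subgroup of $\HL$.
\end{defi}

\begin{theo}\label{main}
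For $n\le3$, Appendix \ref{list} contains each Hermite-Lorentz Lie algebra over $\K$ exactly once up to isomorphism. With $\K=\R$ it classifies the unipotent simply transitive subgroups of $\HL$ up to isomorphism. With $\K=\Q$ it classifies the virtually nilpotent crystallographic subgroups up to abstract commensurability.
\end{theo}

Together, Theorems \ref{cryst} and \ref{main} classify the manifolds up to finite cover. Our list is not identical to the one in the arXiv version of \cite{B}, to which all our references are made. That list contains algebras which do not occur, omits some which do, and has repetitions. Theorem \ref{main} is therefore a corrected form of the two classification theorems stated there. The differences are given in Remark \ref{diff}.

In Section \ref{unip} we reprove the parametrisation of unipotent simply transitive groups found in \cite{B}. In Section \ref{groups} we prove Theorem \ref{cryst}. Passing to the Zariski closure goes back to Auslander \cite{Aus} and to Fried and Goldman \cite{FG}, see also \cite{Baues}, and Kronecker's theorem is already used in \cite{B}. A single integrality statement then replaces the case analysis of \cite{B}.

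In Section \ref{deg} we treat the degenerate cases, most of which are encoded by a space of $2\times2$ matrices with a marked element. Section \ref{gen} contains the general case. From \cite{B} we take the idea of encoding the Lie algebra by a plane in $\mathfrak{sl}(3)$ and of looking at the kernel of the commutator of a basis. The new observation is that the plane consists of the multiplication operators of a commutative algebra. This algebra is an associative cubic algebra deformed by a binary quadratic form, and in general this pair is a complete invariant. The observation was suggested by the correspondence of Delone and Faddeev \cite{DF} between binary cubic forms and cubic rings. Section \ref{latt} returns to lattices and manifolds.

\section{Unipotent simply transitive groups}\label{unip}

Choose null vectors $\tau,\xi$ with Hermitian product $1$ and let $W=\{\tau,\xi\}^\perp$. The restriction of the form to $W$ is positive definite. We denote it by $(\cdot,\cdot)$, linear in the first variable, and write vectors of $V$ as $v=r\tau+u+s\xi$ with $u\in W$. The maps
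\[N(\gamma,\theta)\colon v\mapsto \bigl(i\theta s-(u,\gamma)\bigr)\tau+s\gamma,\qquad \gamma\in W,\ \theta\in\R,\]
form a Lie algebra $\mathfrak n$, with $[N(\gamma,\theta),N(\gamma',\theta')]=N(0,2\im(\gamma,\gamma'))$. It consists of the elements of $\uu(n,1)$ which kill $\tau$ and send $\tau^\perp$ into $\C\tau$.

By a \emph{unipotent group} we mean a connected Lie group of affine maps with unipotent linear parts. Such a group is algebraic, its stabilisers are connected, and its orbits are closed and diffeomorphic to Euclidean spaces \cite[\S3.1]{CG}. So it is simply transitive exactly when evaluation at $0$ is a bijection from its Lie algebra to $V$.

\begin{lemm}\label{null}
A non trivial unipotent subgroup of $\mathrm U(n,1)$ fixes a null vector $\tau$ such that $\C\tau$ is preserved by its normaliser. For any choice of $\xi$, its Lie algebra lies in $\mathfrak n$.
\end{lemm}
\begin{proof}
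Let $F\ne V$ be the space of fixed vectors. The invariant space $F^\perp$ contains a non zero fixed vector by Engel's theorem. Hence $F\cap F^\perp$ is a null line $\C\tau$. The action on $\tau^\perp/\C\tau$ is unitary and unipotent, hence trivial.
\end{proof}

\begin{prop}\label{param}
The Lie algebras of unipotent simply transitive groups with linear part in $\exp\mathfrak n$ are the graphs $\{(N(\gamma(v),\theta(v)),v): v\in V\}$, where $\gamma\colon V\to W$ and $\theta\colon V\to\R$ are $\R$-linear, vanish on $\C\tau$, and satisfy the following conditions. Writing $\gamma(s\xi)=s\alpha+\bar s\beta$ with $\alpha,\beta\in W$, we have for all $u,u'\in W$ and $s\in\C$
\begin{align}
&\gamma(s\gamma(u))=0,\qquad \im(\gamma(u),\gamma(u'))=0,\label{c1}\\
&\theta(s\gamma(u))=2\im(\gamma(u),s\alpha+\bar s\beta),\label{c2}\\
&\gamma(i\beta)=0,\qquad \theta(i\beta)=|\beta|^2-|\alpha|^2.\label{c3}
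\end{align}
The bracket, transported to $V$, is
\begin{equation}\label{br}
[v,v']=\Bigl((u,\gamma(v'))-(u',\gamma(v))+i\bigl(\theta(v)s'-\theta(v')s\bigr)\Bigr)\tau+s'\gamma(v)-s\gamma(v').
\end{equation}
\end{prop}
\begin{proof}
We must decide when the graph of a pair $(\gamma,\theta)$ is a subalgebra. The translation part of a commutator is \eqref{br}, so the condition is
\[\gamma([v,v'])=0,\qquad \theta([v,v'])=2\im(\gamma(v),\gamma(v')).\]
If $\gamma(r\tau)\ne0$, then $[u,r\tau]=(u,\gamma(r\tau))\tau$ equals $r\tau$ for some $u$, a contradiction. So $\gamma(\C\tau)=0$. In the same way $[r\tau,s\xi]=i\theta(r\tau)s\tau$ gives $\theta(\C\tau)=0$. Modulo $\C\tau$ the remaining brackets are $[u,u']\equiv0$, $[u,s\xi]\equiv s\gamma(u)$ and $[\xi,i\xi]\equiv2i\beta$. For these pairs the condition is \eqref{c1}--\eqref{c3}.
\end{proof}

\begin{lemm}\label{norm}
Suppose that $n\le3$ and $\gamma|_W\ne0$. Then $n=3$ and, for a suitable choice of $\tau$ and $\xi$, there is an orthonormal basis $e,f$ of $W$ with
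\[\gamma(u)=\re(u,f)\,e,\qquad \beta\in\R f.\]
\end{lemm}
\begin{proof}
Let $k$ be the real rank of $\gamma|_W$. By \eqref{c1}, the complex span of $\gamma(W)$ has real dimension $2k$ and lies in the kernel. So $3k\le2n-2$, which gives $n=3$ and $k=1$. Thus $\gamma(u)=\re(u,f)e$ with $|e|=1$, and $(e,f)=0$ by \eqref{c1}. Rescaling $\tau$ and $\xi$ gives $|f|=1$.

Identify $W$ with $\tau^\perp/\C\tau$. Replacing $\xi$ by $\xi+u_0-\frac12|u_0|^2\tau$ does not change the map $\gamma$. It adds $\re(s(u_0,f))e$ to $\gamma(s\xi)$, hence $\frac12\overline{(u_0,f)}\,e$ to $\beta$. So we may assume $\beta\in\C f$, and then $\gamma(i\beta)=0$ means $\beta\in\R f$.
\end{proof}

\section{Crystallographic groups}\label{groups}

We use the following fact \cite[VIII.8.1]{Brown}. If $\Gamma$ acts freely and properly discontinuously on a contractible manifold $X$, then $\operatorname{cd}\Gamma\le\dim X$, with equality exactly when the action is cocompact.

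\begin{proof}[Proof of Theorem \ref{cryst}]
By Theorem \ref{GM} and Selberg's lemma, we may assume that $\Gamma$ is torsion free and that its real Zariski closure $G$ is solvable and Zariski connected. Then $G=U\rtimes T$, where $U\supseteq[G,G]$ is unipotent and $T$ is an algebraic torus. Being reductive, $T$ fixes a point, which we take as origin. The closed contractible set $U\cdot0=G\cdot0$ is $\Gamma$-invariant and $\operatorname{cd}\Gamma=2n+2$. Hence $U$ is transitive. So evaluation at $0$ is a $T$-equivariant surjection from the Lie algebra $\uu$ of $U$ onto $V$. Let $\uu_0$ be its kernel.

For $g\in\Gamma$ let $t_g$ be its component in $T$. We claim that
\begin{equation}\label{int}
\text{the characteristic polynomial of $\Ad t_g$ on $\uu$ lies in $\Z[x]$ and has constant term $\pm1$.}
\end{equation}
Indeed, $\Gamma\cap U$ is a lattice in its Zariski closure $U'$, and its logarithms generate a lattice in the Lie algebra $\uu'$ of $U'$ \cite[Chapter II]{Rag}. This lattice is preserved by $\Ad g$. Since $U'$ contains $[\Gamma,\Gamma]$, it contains $[G,G]$, so $G$ acts trivially on $\uu/\uu'$. Finally $\Ad g$ and $\Ad t_g$ agree on the quotients of the lower central series of $\uu$. This proves \eqref{int}.

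Suppose first that the eigenvalues of every $t_g$ on $V$ have modulus $1$. Then so do its eigenvalues on $\uu\subseteq\mathfrak{gl}(V)\oplus V$. By \eqref{int} and Kronecker's theorem they are roots of unity of bounded degree. So there is $N\ge 1$ such that every $t_g^N$ acts trivially on $\uu$, hence on $V$. The $t_g$ are Zariski dense in the torus $T$, so $T=1$. Thus $\Gamma$ is a lattice in $U$. It follows that $\dim U=\operatorname{cd}\Gamma=2n+2$, and $U$ is simply transitive.

Suppose now that some $t=t_g$ has an eigenvalue off the unit circle. If the linear part of $U$ is non trivial, take $\tau$ from Lemma \ref{null}. Otherwise take for $\tau$ an eigenvector for that eigenvalue, which is null. In both cases $t\tau=\lambda\tau$ for some $\lambda$, and $t$ acts unitarily on $\tau^\perp/\C\tau$ and by $\bar\lambda^{-1}$ on $V/\tau^\perp$. After inverting $g$ if necessary and choosing $\xi$ to be an eigenvector, we have
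\[t=\diag(\lambda,\sigma,\bar\lambda^{-1}),\qquad|\lambda|>1,\quad\sigma\in\mathrm U(W).\]
Since $tN(\gamma,\theta)t^{-1}=N(\bar\lambda\sigma\gamma,|\lambda|^2\theta)$, all eigenvalues of $t$ on $\mathfrak n$ have modulus greater than $1$. The real determinant of $t$ is $\pm1$ on $\uu$ by \eqref{int}, and it is $1$ on $V$. As $\uu_0\subseteq\mathfrak n$, this gives $\uu_0=0$. So $\uu$ is the graph of a $t$-equivariant map $V\to\mathfrak n$. This map vanishes on $\C\tau$ by Proposition \ref{param}. It vanishes on $W\oplus\C\xi$ because the eigenvalues there have modulus at most $1$. Therefore $U$ is the group of translations.

Now $\Lambda=\Gamma\cap U$ is a lattice in the vector space $U'$. The torus $T$ acts trivially on $V/U'$, hence faithfully on $U'$. So $\Gamma/\Lambda\subseteq T$ embeds in $\mathrm{GL}(\Lambda)$ and is discrete in $T$. The group $T$ is closed in the centraliser of $t$, and so in $\C^*\times\mathrm U(n-1)$. Hence $\Gamma/\Lambda$ is virtually infinite cyclic. After passing to finite index, $\Gamma=\Lambda\rtimes_A\Z$, and $\Lambda$ has rank $2n+1$ because $\operatorname{cd}\Gamma=2n+2$. The linear part of the generator is conjugate to $A\oplus1$, so $A$ is loxodromic.

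Conversely, let $A$ be loxodromic. The translations by $\Z^{2n+1}\times\{0\}$ and the map $(x,y)\mapsto(Ax,y+1)$ generate a crystallographic group isomorphic to $\Gamma_A$. It is conjugate into $\HL$, because $A\oplus1$ is conjugate over $\R$ to $\diag(\lambda,\mu_1,\dots,\mu_{n-1},\bar\lambda^{-1})\in\mathrm U(n,1)$.

A finite index subgroup $\Delta$ of $\Gamma_A$ has the form $\Lambda\rtimes\Z$, where $\Lambda=\Delta\cap\Z^{2n+1}$ and the generator acts by some $A^r$ with $r\neq0$. No such power is unipotent, so by Fitting's theorem $\Lambda$ is the largest nilpotent normal subgroup of $\Delta$. Hence $\Gamma_A$ is not virtually nilpotent, and commensurability of $\Gamma_A$ and $\Gamma_B$ makes some $A^r$ and $B^s$ conjugate over $\Q$. Conversely, if the semisimple matrices $A^r$ and $B^s$ have the same characteristic polynomial, they are intertwined by a non singular integer matrix. This embeds $\Gamma_{A^r}$ in $\Gamma_{B^s}$ with finite index.
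\end{proof}

\section{Classification of the Lie algebras: the degenerate cases}\label{deg}

From now on $n\le3$. We write $\CC^1=\g$ and $\CC^{k+1}=[\g,\CC^k]$. When $\gamma|_W\ne0$ we use the normalisation of Lemma \ref{norm}. There are four cases, and we shall see that they are distinguished by $d=\dim\CC^2$:
\[\begin{array}{c|cc}
 &\beta=0&\beta\ne0\\\hline
\gamma|_W=0& d\le2&d=3\\
\gamma|_W\ne0& d=4&d=5
\end{array}\]
They can therefore be classified separately, over either field. Note that $\beta=0$ implies $\alpha=0$, by \eqref{c3}.

\subsection{The case $d\le2$}

\begin{prop}\label{d2}
The Hermite-Lorentz algebras arising from $\gamma|_W=0$, $\beta=0$ are $L_1$, $L_2$ and, if $n\ge2$, $L_3$.
\end{prop}
\begin{proof}
Here $\gamma=0$ and $[v,v']=i(\theta(v)s'-\theta(v')s)\tau$. So $\CC^3=0$, $d\le2$, and the centre $\mathfrak z$ has codimension at most $3$. These properties pass to $\K$-forms. If the codimension is $0$ or $2$ we get $L_1$ or $L_2$. If it is $3$, then $d=2$, since an alternating form on $\K^3$ is degenerate. The kernel of $\bigwedge^2(\g/\mathfrak z)\to\CC^2$ is then spanned by one bivector, necessarily decomposable, and we get $L_3$. The three algebras are realised by $\theta=0$, by $\theta\ne0=\theta|_W$, and by $\theta|_W\ne0$.
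\end{proof}

\subsection{The case $d=3$}

Let $S=\spn\{\xi_1,\xi_2\}$ and $Z$ be planes over $\K$, and let $W$ now denote any $\K$-space of dimension $2n-2$. A linear map $\Phi\colon W\to\mathrm{Hom}(S,Z)=M_2(\K)$ and a non zero vector $w\in W$ define a Lie algebra on $S\oplus W\oplus Z$, whose non zero brackets are
\[[\xi_1,\xi_2]=w,\qquad[u,s]=\Phi(u)s\quad(u\in W,\ s\in S).\]
Up to an automorphism of $W$, the pair $(\Phi,w)$ is determined by $E=\Phi(W)$ and $m=\Phi(w)$. So we denote this algebra by $\g(E,m)$. We call $(E,m)$ \emph{equivalent} to $(gEh,\lambda gmh)$ for $g,h\in\mathrm{GL}(2,\K)$ and $\lambda\in\K^*$. Equivalent pairs give isomorphic algebras. We call $(E,m)$ \emph{admissible} if $\dim E\le2n-2$, the images of the elements of $E$ span $Z$, and either $\dim E=3$, or $\dim E\in\{2,4\}$ and $m\ne0$. Then $\CC^2=\K w\oplus Z$.

\begin{lemm}\label{pairs}
The table in Appendix \ref{list} contains one pair from each admissible equivalence class.
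\end{lemm}
\begin{proof}
Put $J_\varepsilon=\left(\begin{smallmatrix}0&\varepsilon\\1&0\end{smallmatrix}\right)$. A non zero traceless matrix is conjugate to a unique $J_\varepsilon$, and rescaling it multiplies $\varepsilon$ by a square.

If $\dim E=4$, the only invariant is the rank of $m$.

If $\dim E=3$, then $E=\{X:\tr(XY)=0\}$ for some $Y\neq0$. If $Y$ is invertible, we may take $E=\mathfrak{sl}(2,\K)$. Its stabiliser acts by conjugations and scalars, so $m$ reduces to $0$ or $J_\varepsilon$. If $Y$ has rank $1$, we may take for $E$ the upper triangular matrices. The stabiliser consists of the pairs $(g,h)$ of upper triangular matrices. It preserves the vanishing of each diagonal entry of $m$, and it can clear the corner entry unless both vanish. This leaves $m=0,E_{12},E_{22},E_{11},I$.

Let $\dim E=2$. If $E$ contains an invertible matrix, we may assume $I\in E$, and $m=I$ when $m$ is invertible. After conjugation $E=\K[J_\varepsilon]$. The class of $\varepsilon$ modulo squares is an invariant, because $\det|_E=x^2-\varepsilon y^2$. If $m$ is singular, then $\varepsilon$ is a square, and we get $(\K[J_0],J_0)$ or the diagonal matrices with $m=E_{11}$. If $\det|_E=0$, the elements of $E$ have a common kernel or a common image line. Admissibility excludes the latter, and the former gives one class.
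\end{proof}

\begin{prop}\label{d3}
The Hermite-Lorentz algebras arising from $\gamma|_W=0$, $\beta\ne0$ are the $\g(E,m)$ with $(E,m)$ admissible. Two of them are isomorphic only if the pairs are equivalent.
\end{prop}
\begin{proof}
We begin with $\K=\R$. Rescale so that $|\beta|=1$. The only constraint on $\alpha$ and $\theta$ is $\theta(i\beta)=1-|\alpha|^2$. Take $S=\C\xi$ and $Z=\C\tau$. Write $(p,q)$ for the real linear map $s\mapsto ps+q\bar s$, whose determinant is $|p|^2-|q|^2$. By \eqref{br}, $[\xi,i\xi]\equiv2i\beta$ modulo $Z$. So, after moving $W$ inside $W\oplus Z$ to contain this bracket, the algebra is $\g(E,m)$ with
\[\Phi(u)=\bigl((u,\beta)+i\theta(u),\ (u,\alpha)\bigr).\]
With $q=(\beta,\alpha)$ and $t=\theta(\beta)$, we have, up to rescaling $m$,
\begin{equation}\label{two}
\Phi(\beta)=(1+it,\,q),\qquad m=\Phi(i\beta)=\bigl(i(2-|\alpha|^2),\,iq\bigr).
\end{equation}

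If $\dim E\ge3$, the pair is admissible, since $\dim E=4$ makes $\Phi$ injective. Suppose $\dim E\le2$. Then $\alpha\in\C\beta$, for otherwise the map
\begin{equation}\label{proj}
W\to\R\times\C,\qquad u\mapsto\bigl(\re(u,\beta),(u,\alpha)\bigr)
\end{equation}
is onto. So $|\alpha|^2=|q|^2=:k$, and \eqref{two} is a basis of $E$. In this basis, with $\Delta$ the Gram determinant of the quadratic form $\det|_E$,
\[\det m=(k-1)(k-4),\qquad\det\Phi(\beta)=1+t^2-k,\qquad\Delta=(k-1)^2(4-k)-kt^2.\]
Thus $\det|_E=0$ only for $(k,t)=(1,0)$, and then $E=\{s\mapsto x(s+q\bar s):x\in\C\}$ has a common kernel. So the pair is always admissible.

Conversely, all admissible real pairs occur. For $\dim E=2$, take $\alpha\in\C\beta$ and $\theta=0$ on $\beta^\perp\cap W$. The values $(k,t)=(0,0),(5,0),(2,1)$ give $(\R[J_\varepsilon],I)$ with $\varepsilon=-1,1,0$. The values $(1,1),(4,0),(1,0)$ give the three classes with $m$ singular.

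Let $\dim E\ge3$. Use orthogonality for the quadratic form $\det$. Choose an invertible $X\in m^\perp$ with $X^\perp\ne E$, and identify $S$ with $Z$ through $X$. Then $\tr m=0$ and $E\ne\mathfrak{sl}(2,\R)$. The complex structures on $S$ span $\mathfrak{sl}(2,\R)$, so if $\dim E=3$ one of them lies outside $E$. We identify $S$ with $\C$ through it, or through any complex structure if $\dim E=4$. Now $m=(iy,iq)$ with $y$ real, and $(p',q')\mapsto(\re p',q')$ maps $E$ onto $\R\times\C$. Rescale $m$ so that $y+|q|^2<2$, and choose $\alpha\notin\C\beta$ with $(\beta,\alpha)=q$ and $|\alpha|^2=2-y$. Since $\dim E=3$ or $m\ne0$, the surjection \eqref{proj} lifts to a surjection $W\to E$ sending $i\beta$ to $m$. This lift is $\Phi$ for a unique $\theta|_W$, and $\theta(i\beta)=y-1=1-|\alpha|^2$ as required.

It remains to recover the pair from the algebra, over either field. Consider the abelian ideal $\ab=W\oplus Z$. If $m\ne0$, the algebra is $3$-step and $\ab$ is the second term of its upper central series. If $m=0$, the algebra is $2$-step and $\dim E=3$. In that case $\ab\otimes\C$ is the span of the $x\in\g\otimes\C$ with $\operatorname{rank}\ad x\le1$. Indeed, $E$ is spanned by matrices of rank $1$. On the other hand, for $s\ne0$ in $S$ and $x\in s+\ab$, the image of $\ad x$ contains $Es\ne0$ and a vector outside $Z$.

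In both cases $\ab$ is preserved by isomorphisms, and by Galois descent it is defined over $\Q$ in every rational form. Now $S=\g/\ab$ and $Z=[\g,\ab]$, while $E$ and $\K m$ are the images of $\ab$ and $\CC^2$ in $\mathrm{Hom}(S,Z)$. So every $\K$-form is some $\g(E,m)$, with $(E,m)$ unique up to equivalence. Admissibility is unaffected by extension of scalars.
\end{proof}

\subsection{The case $d=4$}

\begin{prop}\label{d4}
The Hermite-Lorentz algebras arising from $\gamma|_W\ne0$, $\beta=0$ are $L_4$, $L_5$ and $L_6(\varepsilon)$, where $\varepsilon>0$ is taken modulo squares. They are pairwise non isomorphic.
\end{prop}
\begin{proof}
Here $\gamma(v)=\re(u,f)e$, and the only constraint is $\theta(\C e)=0$. By \eqref{br}, $\CC^2=\C e\oplus\C\tau$ and $\CC^3=\C\tau$. The centraliser $\cc$ of $\CC^2$ is the hyperplane $\ker\gamma$, and $[\cc,\cc]\subseteq\CC^3$. For $t\notin\cc$, the maps
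\[\cc/\CC^2\longrightarrow\CC^2/\CC^3\longrightarrow\CC^3\]
induced by $\ad t$ are surjective, and the dimensions are $3,2,2$. These properties pass to $\K$-forms.

In such a form choose $y\in\cc\setminus\CC^2$ with $[t,y]\in\CC^3$. Adding an element of $\CC^2$ to $y$, we get $[t,y]=0$. Complete $y$ by $s_1,s_2$ to a basis of $\cc$ modulo $\CC^2$, and put $x_j=[t,s_j]$, $z_j=[t,x_j]$. The only other brackets are
\[[s_1,s_2]=\zeta\in\CC^3,\qquad[y,s_j]=\nu z_j,\qquad\nu\in\mathrm{End}(\CC^3).\]
The endomorphism $\nu$ is independent of all choices up to a scalar, since it compares the maps $\ad y$ and $(\ad t)^2$ from $\cc/(\CC^2+\K y)$ to $\CC^3$.

In the real algebra we may take $t=f$ and $y=if$. Then $\nu$ is multiplication by $-i\theta(if)$, and $\zeta=[\xi,i\xi]=-(\theta(\xi)+i\theta(i\xi))\tau$ is arbitrary. So over $\K$ either $\nu=0$, or $\nu^2=-\varepsilon$ with $\varepsilon>0$ well defined modulo squares, and all these cases occur. If $\nu=0$, a change of $s_1,s_2$ gives $\zeta=0$ or $\zeta=z_1$. These are $L_4$ and $L_5$, distinguished by whether $\cc$ is abelian. Otherwise we choose the $s_j$ with $\nu z_1=z_2$, and add multiples of $y$ to them to get $\zeta=0$. This is $L_6(\varepsilon)$.
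\end{proof}

\section{Classification of the Lie algebras: the general case}\label{gen}

\subsection{Planes of matrices and commutative algebras}

A nilpotent Lie algebra has \emph{type $(3,3,2)$} if these are the dimensions of the non zero quotients $\CC^k/\CC^{k+1}$. Let $T$ be a $3$-dimensional space with a volume form. For a plane $\PP\subseteq\mathfrak{sl}(T)$, define $\g(\PP)=T\oplus\bigwedge^2T\oplus\PP^*$, with non zero brackets
\begin{equation}\label{gP}
[v,v']=v\wedge v',\qquad[v\wedge v',v'']=\bigl(X\mapsto\vol(v,v',Xv'')\bigr).
\end{equation}

\begin{lemm}\label{plane}
The map $\PP\mapsto\g(\PP)$ is a bijection from $\mathrm{GL}(T)$-conjugacy classes of planes to isomorphism classes of Lie algebras of type $(3,3,2)$.
\end{lemm}
\begin{proof}
Let $\g$ have this type and put $T=\g/\CC^2$. The bracket identifies $\bigwedge^2T$ with $\CC^2/\CC^3$. Lifting $T$ to $\g$, we see that $\g$ is determined by the surjective triple bracket $\bigwedge^2T\otimes T\to\CC^3$, which does not depend on the lift. For $\lambda\in(\CC^3)^*$ define $X_\lambda\in\mathrm{End}(T)$ by $\lambda([[v,v'],v''])=\vol(v,v',X_\lambda v'')$. The $X_\lambda$ form a plane, canonically attached to $\g$. The cyclic sum of the right hand side is $\tr X_\lambda\cdot\vol(v,v',v'')$, so the Jacobi identity means $\tr X_\lambda=0$.
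\end{proof}

In this section an \emph{algebra} $(R,\circ)$ is a commutative unital $\K$-algebra of dimension $3$, not necessarily associative. Its traceless multiplication operators $L_x$ form a plane $\PP(R)$, and we write $\g(R)=\g(\PP(R))$. The commutator $C$ of a basis of a plane $\PP$ is defined up to a scalar, and we call its rank the \emph{rank} of $\PP$. For $\PP(R)$ we have $C1=0$, so the rank is at most $2$.

\begin{lemm}\label{alg}
Let $\PP$ be a plane over $\K$ of rank $0$ or $2$, such that $\PP\otimes\R$ is conjugate to $\PP(R')$ for a real algebra $R'$. Then $\PP$ is conjugate to $\PP(R)$ for a $\K$-algebra $R$, unique up to isomorphism, and $R\otimes\R\cong R'$.
\end{lemm}
\begin{proof}
In rank $2$, the unit must be a generator $v$ of $\ker C$, and $L_x$ must be the unique element of $\K I+\PP$ sending $v$ to $x$. This defines $R$, and rescaling $v$ gives an isomorphic algebra. In rank $0$ the operators $L_x$ commute, so $R'$ is associative and $R$ must be the matrix algebra $\K I+\PP$. It has a cyclic vector over $\R$, hence over $\K$ by density, and so $\PP$ is conjugate to $\PP(R)$.
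\end{proof}

Let $D$ be an associative algebra and $\kappa$ a symmetric bilinear form on $D/\K1$. Denote by $D_\kappa$ the algebra with product $x\circ y=xy+\kappa(x,y)1$. Then
\begin{equation}\label{kappa}
x\circ(y\circ z)-y\circ(x\circ z)\equiv\kappa(y,z)x-\kappa(x,z)y\pmod{\K1}.
\end{equation}
So the product $\circ$ determines $\kappa$, and therefore $D$. It follows that the $\K$-forms of a real algebra $D'_{\kappa'}$ are the $D_\kappa$ where $(D,\kappa)$ is a $\K$-form of $(D',\kappa')$, and that two of them are isomorphic exactly when the pairs are.

Two associative algebras will appear. The first is $D^0=\K1\oplus\K^2$, where $\K^2$ is an ideal of square zero. It has no other $\K$-forms, and its automorphism group is $\mathrm{GL}(2,\K)$. The second is $\R\times\C$, with basis
\[1,\qquad p=(2,-1),\qquad j=(0,3i).\]
Its only non trivial automorphism changes the sign of $j$. Define $R(a,b,c)$ by
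\[p\circ p=p-b,\qquad p\circ j=-j-a,\qquad j\circ j=3p+c.\]
Over $\R$ this is $(\R\times\C)_\kappa$, with
\begin{equation}\label{abc}
\kappa(p,p)=-b-2,\qquad\kappa(p,j)=-a,\qquad\kappa(j,j)=c+6.
\end{equation}

\subsection{The algebras that occur}

\begin{prop}\label{real}
The real Lie algebras arising from $\gamma|_W\ne0$, $\beta\ne0$ are, up to isomorphism,
\begin{enumerate}
\item the $\g(D^0_\kappa)$ with $\kappa\ne0$;
\item the $\g(R(a,b,c))$ with $(a,b,c)$ outside the half line $\{(0,b,-b):b\le-2\}$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\alpha=\alpha_1e+\alpha_2f$ and $\beta=\beta_0f$ with $\beta_0\in\R^*$. These parameters are free, since \eqref{c2} and \eqref{c3} only prescribe the values $\theta(xe)=-2\im(\alpha_1x)$ and $\theta(i\beta)$. Put $t=\re(u,f)$ and $\omega(s,s')=\im(\bar ss')$. Formula \eqref{br} gives
\begin{align*}
[v,v']&\equiv(ts'-t's)\,e+\omega(s,s')\,2i\beta\pmod{\C\tau},\\
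[xe+2iy\beta,\,v]&=\bigl(tx+\bar\alpha_1(x\bar s+\bar xs)-\alpha_1xs+iy(Ps+Q\bar s)\bigr)\tau
\end{align*}
for $x\in\C$ and $y\in\R$, where
\[Q=2\beta_0\bar\alpha_2,\qquad P=4|\beta|^2-2|\alpha|^2=4\beta_0^2-2|\alpha_1|^2-\frac{|Q|^2}{2\beta_0^2}.\]
For fixed $\alpha_1$, therefore, all $(P,Q)\in\R\times\C$ occur except those with
\begin{equation}\label{ray}
Q=0,\qquad P\le-2|\alpha_1|^2.
\end{equation}

The Lie algebra has type $(3,3,2)$, and $(t,s)$ are coordinates on $T$. If $(x,y)=(ts'-t's,\omega(s,s'))$, the standard volume form is $\vol(v,v',v'')=\omega(x,s'')+yt''$. For $\zeta\in\C$ take $\lambda(z\tau)=\omega(z,\zeta)$ in the proof of Lemma \ref{plane}. We find $X_\lambda(t,s)=t(0,\zeta)+\zeta\circ s$, where
\[\zeta\circ s=\bigl(-P\re(\bar s\zeta)-\re(\bar Qs\zeta),\ \ \alpha_1s\zeta-2\bar\alpha_1\re(\bar s\zeta)\bigr).\]
This expression is symmetric in $s$ and $\zeta$. So it defines an algebra $R$ on $T$ with unit $(1,0)$, and our plane is $\PP(R)$.

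If $\alpha_1=0$, then $R=D^0_\kappa$ with $\kappa(s,s)=-P|s|^2-\re(\bar Qs^2)$. By \eqref{ray} the zero form does not occur, while every other congruence class does. If $\alpha_1\ne0$, the elements $p=(0,-1/\alpha_1)$ and $j=(0,i/\alpha_1)$ satisfy the relations of $R(a,b,c)$, with
\[\frac P{|\alpha_1|^2}=\frac{b-c}2,\qquad\frac{\bar Q}{\alpha_1^2}=\frac{b+c}2+ia.\]
Then \eqref{ray} is the half line of the statement.
\end{proof}

\subsection{Isomorphisms and rational forms}

We first compute the ranks. For $D^0_\kappa$, formula \eqref{kappa} is an equality on $\K^2$, so the rank is that of $\kappa$. For $R(a,b,c)$ and $C=[L_p,L_j]$ we have
\[Cp=2a-ap+(b+2)j,\qquad Cj=(c-3b)+(c+6)p+aj.\]
Suppose that these vectors are dependent. If $a\ne0$, we get $c+6=b+2$ and $a^2+(b+2)(c+6)=0$, which is impossible. If $a=0$ and $b\ne-2$, we get $c=3b=-6$, which is also impossible. So the rank is $2$ unless $(a,b)=(0,-2)$. In that case it is $1$ for $c\ne-6$, and $0$ for $c=-6$.

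Only rank $1$ is not covered by Lemma \ref{alg}. Consider the planes $\PP$ such that $\K I+\PP=\spn\{I,A,B\}$, where in some basis $e_0,e_1,e_2$ one of the following holds:
\begin{align*}
\PP_1(\delta),\ \delta\in\K:\quad& A\colon(e_0,e_1,e_2)\mapsto(e_0,0,0),& &B\colon(e_0,e_1,e_2)\mapsto(0,e_2,e_0+\delta e_1);\\
\PP_0(\delta),\ \delta\in\K^*:\quad& A\colon(e_0,e_1,e_2)\mapsto(0,e_0,0),& &B\colon(e_0,e_1,e_2)\mapsto(0,e_2,\delta e_1).
\end{align*}
For $c\ne-6$, the plane of $R(0,-2,c)$ is $\PP_1(c-3)$. To see this, let $\epsilon$ be the idempotent $(p+1)/3$, and take $A=L_\epsilon$, $B=L_j$ and the basis $(c+6)\epsilon,\ 1-\epsilon,\ j$. If $\kappa=\diag(\delta,0)$ in a basis $x,y$ of $\K^2$, the plane of $D^0_\kappa$ is $\PP_0(\delta)$: take $A=L_y$, $B=L_x$ and the basis $y,1,x$.

\begin{lemm}\label{one}
The planes $\PP_k(\delta)$ and $\PP_{k'}(\delta')$ are conjugate if and only if $k=k'$ and $\delta'\in\delta\,\K^{*2}$. A rational plane whose real extension is conjugate to some $\PP_k(\delta')$ is conjugate over $\Q$ to some $\PP_k(\delta)$.
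\end{lemm}
\begin{proof}
In both models $\ran C=\K e_0$ and $\ker C=\spn\{e_0,e_1\}$. Up to a scalar, $A$ is the only element of $\K I+\PP$ with image in $\ran C$, and $\tr A=k$. So $k$ is an invariant.

The elements of $\PP\setminus\K A$ which kill $\ran C$ are the $\lambda B$ if $k=1$, and the $\lambda B+\mu A$ if $k=0$, with $\lambda\ne0$. Any of them can replace $B$ in the model, with $\lambda^2\delta$ in place of $\delta$. The new basis is $\lambda^2e_0,e_1,\lambda e_2$ if $k=1$, and $e_0,e_1,\lambda e_2+\mu e_0$ if $k=0$. Since $\delta=\frac12\tr B^2$, the first assertion follows.

For a rational plane, these descriptions allow us to choose $A$ and $B$ rational. The line of $e_1$ is $\ker C\cap\ker A$ if $k=1$, and $\ker C\cap\ran B$ if $k=0$. So we may scale the basis to make $e_1$ rational. Then $\delta$ and $e_2=Be_1$ are rational, and so is $e_0$, which equals $Be_2-\delta e_1$ or $Ae_1$.
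\end{proof}

\begin{prop}\label{d5}
The Hermite-Lorentz algebras with $d=5$ are those of Appendix \ref{list}, and the list has no repetition.
\end{prop}
\begin{proof}
By Lemma \ref{plane} we must classify the planes over $\K$ whose real extension is conjugate to one from Proposition \ref{real}. In ranks $0$ and $2$, Lemma \ref{alg} and \eqref{kappa} identify their conjugacy classes with the isomorphism classes of pairs $(D,\kappa)$. For $D=D^0$ we get the non degenerate forms $\kappa$. For $D\otimes\R\cong\R\times\C$, by \eqref{abc}, we get $\kappa=0$ and the forms with $\kappa(p,\cdot)\ne0$. Among the latter we must remove those on the open half line $(0,b,-b)$, $b<-2$, which is invariant under $j\mapsto-j$.

In rank $1$, Proposition \ref{real} provides $\PP_0(\pm1)$ and, for $c=0,3,4$, planes $\PP_1(\delta)$ of all three signs. By Lemma \ref{one}, every $\PP_0(\delta)$ and $\PP_1(\delta)$ occurs over $\K$, and $\delta$ matters exactly modulo squares.
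\end{proof}

\section{Lattices and manifolds}\label{latt}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion follows from Lemmas \ref{null}, \ref{norm} and \ref{pairs} and Propositions \ref{param}, \ref{d2}, \ref{d3}, \ref{d4} and \ref{d5}. The second follows because unipotent groups are simply connected.

By Theorem \ref{cryst}, a virtually nilpotent crystallographic group is virtually a lattice in a unipotent simply transitive group. Conversely, every such lattice is crystallographic. We now apply Malcev's theory \cite[Chapter II]{Rag}, \cite[Chapter 5]{CG}. The logarithms of a lattice in a simply connected nilpotent group span a rational form of the Lie algebra, and every rational form arises in this way. Two lattices are abstractly commensurable exactly when these rational Lie algebras are isomorphic. This is the third assertion.
\end{proof}

\begin{rema}
In the first case of Theorem \ref{cryst}, a finite cover of $\Gamma\backslash V$ is a nilmanifold. It is determined by its fundamental group, since an isomorphism of lattices extends to the ambient nilpotent groups. In the second case a finite cover is the mapping torus of $A$, and its fundamental group determines $A^{\pm1}$ up to conjugacy in $\mathrm{GL}(2n+1,\Z)$. So two flat compact complete Hermite-Lorentz manifolds have diffeomorphic finite covers if and only if their fundamental groups are abstractly commensurable.
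\end{rema}

\appendix
\section{The list}\label{list}

We keep the names $L_j$ and $N_j$ of \cite{B}. The algebras have dimension $2n+2$, and brackets that are not written are zero. For $n=3$ all entries occur. For $n=2$ the list consists of $L_1,L_2,L_3$ and the pairs with $\dim E=2$. For $n=1$ it consists of $L_1$ and $L_2$. The set $\K/\K^{*2}$ includes the class of $0$.

\medskip\noindent
\textbf{The case $d\le2$.}
\begin{itemize}
\item $L_1$: abelian.
\item $L_2$: $[x_1,x_2]=x_3$.
\item $L_3$: $[x_1,x_2]=x_4$, $[x_1,x_3]=x_5$.
\end{itemize}

\medskip\noindent
\textbf{The case $d=3$.} The algebras $\g(E,m)$ for the following pairs, with $\varepsilon\in\K/\K^{*2}$.
\[\begin{array}{c|l|l|l}
\dim E&E&m&\text{name}\\\hline
2&\text{diagonal matrices}&E_{11}&N_1\\
2&\text{matrices with zero second column}&E_{11}&N_2\\
2&\K[J_\varepsilon]&I&N_3(\varepsilon)\\
2&\K[J_0]&J_0&N_4\\
3&\text{upper triangular matrices}&E_{12},\ E_{22},\ E_{11},\ I,\ 0&N_5,\ N_6,\ N_7,\ N_9(0),\ N_{12}\\
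3&\mathfrak{sl}(2,\K)&J_0,\ J_\varepsilon\ (\varepsilon\ne0),\ 0&N_8,\ N_9(-\varepsilon),\ N_{13}\\
4&M_2(\K)&E_{11},\ I&N_{10},\ N_{11}
\end{array}\]

\medskip\noindent
\textbf{The case $d=4$.} The brackets are $[t,s_j]=x_j$ and $[t,x_j]=z_j$ for $j=1,2$, together with:
\begin{itemize}
\item $L_4$: no other bracket.
\item $L_5$: $[s_1,s_2]=z_1$.
\item $L_6(\varepsilon)$: $[y,s_1]=z_2$, $[y,s_2]=-\varepsilon z_1$, with $\varepsilon\in\K_{>0}/\K^{*2}$.
\end{itemize}

\medskip\noindent
\textbf{The case $d=5$.} The algebras $\g(R)$, with brackets \eqref{gP}, for the following $R$.
\begin{itemize}
\item $R=D^0_\kappa$, where $\kappa$ is a non zero binary quadratic form over $\K$, up to congruence.
\item $R=R(0,-2,\delta+3)$, where $\delta\ne-9$ runs over representatives of $\K/\K^{*2}$.
\item $R=D_\kappa$, where $D\otimes\R\cong\R\times\C$ and the pair $(D,\kappa)$ is taken up to isomorphism. We require $\kappa=0$ or $\kappa(p,\cdot)\ne0$, and we exclude the forms with
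\[\kappa(p,j)=0,\qquad\kappa(j,j)-8=\kappa(p,p)>0.\]
\end{itemize}
Over $\R$ the first two items have five and three members. The third consists of $R(0,-2,-6)$ and the $R(a,b,c)$ with $a\ge0$ and $(a,b)\ne(0,-2)$, except the $R(0,b,-b)$ with $b<-2$. Over $\Q$, in the third item, $D$ is either a cubic field with one real place, or $\Q\times F$ with $F$ imaginary quadratic. In the first case $D$ has no non trivial automorphism, so distinct $\kappa$ give distinct classes. In the second, $\kappa$ is taken modulo the conjugation of $F$.

\begin{rema}\label{diff}
Taking $x_1=1$, $x_2=-p$, $x_3=j$ in \eqref{gP} identifies $\g(R(a,b,c))$ with the algebra $\g(a,b,c)$ of \cite{B}. Likewise, the algebra $\g(0,a,b,c)$ of \cite{B} is $\g(D^0_\kappa)$ with $\kappa=\left(\begin{smallmatrix}-b&a\\a&c\end{smallmatrix}\right)$. Our list differs from \cite[Appendix A]{B} as follows.
\begin{enumerate}
\item The algebras $\g(0,0,0,0)$ and $\g(0,b,-b)$ with $b<-2$ are listed there, but they are not Hermite-Lorentz. They are excluded by \eqref{ray} and Lemma \ref{alg}.
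\item The real algebras $\g(0,0,1,-1)$ and $\g(0,0,0,-1)$ have to be added. They are distinguished from $\g(0,0,-1,1)$ and $\g(0,0,0,1)$ by the sign of the form $\tr X^2$ on the plane, which is $2\kappa$.
\item The algebras $\g(0,-2,c)$ with $c\ne-6$ are not pairwise distinct. By Lemma \ref{one} they depend only on $c-3$ modulo squares.
\item Over $\Q$, the algebra $N_9(\varepsilon)$ depends on $\varepsilon$ modulo squares, not sixth powers. In the basis of \cite{B}, multiplying $x_2,x_3,x_4,x_6$ by $\lambda$ and $x_5,x_7$ by $\lambda^2$ turns $\varepsilon$ into $\lambda^2\varepsilon$.
\item The algebra $\g(0,-2,-6)$ has infinitely many rational forms, one for each $D$, rather than a single one. More generally, the pairs $(D,\kappa)$ replace the families $\mathfrak h^1_\Q,\mathfrak h^2_\Q,\mathfrak h^3_\Q$ of \cite{B}.
\end{enumerate}
\end{rema}

\end{document}
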